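# Shallow k-Connected Directed Steiner Tree by Random Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laekhanukit gave an $O(Dk^{D-1}\log n)$-approximation for $k$-edge-connected directed Steiner tree on instances with a $D$-shallow optimal solution. We give a short proof that needs neither the structure of minimal solutions nor a strengthened linear program. The main observation is that a breadth-first search tree of a random subgraph of the optimum gives a cheap solution to the ordinary group Steiner LP. The same argument gives the ratio $O(kD^k\log n)$, which is polynomial in $D$ for fixed $k$.

## 1. Introduction

An instance of $k$-DST consists of a simple digraph $G=(V,E)$ on $n$ vertices, rational edge costs $c_e\ge0$, a root $r$, a nonempty terminal set $T\subseteq V\setminus\{r\}$, and an integer $k\ge1$. A subgraph is *feasible* if it has $k$ edge-disjoint $r$–$t$ paths for each $t\in T$. It is *$D$-shallow* if these paths can be chosen with at most $D$ edges each. The goal is to find a cheapest feasible subgraph.

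**Theorem 1.** *There is a randomized algorithm that, given $D$ and an instance with a $D$-shallow subgraph, always outputs a feasible subgraph of cost*
$$O(Dk^{D-1}\log n)\cdot c(H),$$
*where $H$ is a cheapest $D$-shallow subgraph. Its expected running time is $n^{O(D)}$ times a polynomial in the input length.*

This is an $O(Dk^{D-1}\log n)$-approximation whenever some optimal solution is $D$-shallow, and in particular on acyclic graphs with $D$ layers. That statement is the main theorem of Laekhanukit [11].

### Previous work

The proof in [11] has three parts.

1. An uncrossing argument shows that a minimal feasible subgraph has indegrees at most $k$. Hence at most $k^{D-2}$ of its short rooted paths end in any one edge.
2. This count is built into a strengthened LP with edge, path and flow variables. A solution is mapped to a group Steiner LP on the tree of rooted paths.
3. The rounding theorem of Garg, Konjevod and Ravi [6] is applied as a black box. It is coupled with a restricted solution for each set of failed edges, and a union bound finishes the proof, following [3].

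I know of no other proof for general $k$. For $k=1$, LP-based proofs appear in [14, 5], with a recent simplification by Pashkovich, Pozzi and Sanità [13]. For $k=2$, Grandoni and Laekhanukit [7] handle instances that need not be shallow, by a more involved method. Liao, Chen, Laekhanukit and Zhang [12] prove hardness $\Omega((k/L)^{(1-\varepsilon)L/4-2})$ on $L$-layered graphs, unless NP = ZPP.

### What is new

We treat $k$-DST as one ordinary group Steiner instance, with a group for each terminal and each set of failed edges. A single sampling argument (Lemma 2) shows that its standard LP has a cheap solution. This replaces the indegree lemmas, the uncrossing, the path count, the strengthened LP, the map between LPs and the coupling. The whole proof is in Sections 2–5, including the rounding bound that [11] cites.

The proof also gives more.

* **No minimality is needed.** The argument in [11] needs the shallow optimum to be inclusion-minimal among all feasible subgraphs. This holds for positive costs and can be arranged in layered graphs. In general, deleting a redundant zero-cost edge can destroy shallowness. Theorem 1 allows zero costs, and $H$ need not be optimal for $k$-DST.
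* **The ratio improves for large $D$.** The same algorithm achieves $O(kD^k\log n)$ (Corollary 4).

The techniques have precedents. Sampling a subgraph that keeps a short path and misses a set of failures comes from fault-tolerant distance oracles and spanners [15, 4]; see also [10, 1]. Using a failed rounding to find a violated inequality is the round-or-cut method [2]. The tree and the union bound are as in [11], and the rounding is that of [6].

### Standard tools

Besides Menger's theorem and maximum flow, we use two textbook facts.

* **Harris's inequality** [9]. For decreasing events determined by independent coins, the probability that all occur is at least the product of their probabilities.
* **The ellipsoid method** [8, Theorem 6.4.1]. Let $K\subseteq\mathbb R^N$ be a polyhedron defined by inequalities of encoding length at most $\ell$. Given a separation oracle, one can find a point of $K$, or report that $K$ is empty, in $\mathrm{poly}(N,\ell)$ steps and oracle calls.

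## 2. The group Steiner LP

Let $\mathcal W$ be the set of walks in $G$ that start at $r$ and have at most $D$ edges. It is a tree of size $n^{O(D)}$. Its root is the trivial walk, also written $r$, and the parent $p^-$ of a walk $p$ is obtained by deleting its last edge. Let $c_p$ be the cost of that edge, with $c_r=0$. Every walk counts as a prefix of itself.

A *subtree* is a nonempty prefix-closed set $S\subseteq\mathcal W$. The union of its walks is a subgraph of $G$ of cost at most $\sum_{p\in S}c_p$.

For $t\in T$ and $F\subseteq E$ with $|F|<k$, define the *group*
$$\Gamma(t,F)=\{p\in\mathcal W:\ p\text{ ends at }t\text{ and uses no edge of }F\}.$$
There are at most $M=|T|\,n^{2k-2}$ groups. By Menger's theorem, if a subtree meets every group, then the union of its walks is feasible.

A *blocker* of a group is a set $C\subseteq\mathcal W$ that contains a prefix of every walk in the group. Write $y(C)=\sum_{p\in C}y_p$. The standard cut LP has objective $c\cdot y=\sum_p c_py_p$ and constraints
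$$y_r=1,\qquad 0\le y_p\le y_{p^-}\quad\text{for } p\ne r,\tag{1}$$
$$y(C)\ge1\quad\text{for every blocker $C$ of every group.}\tag{2}$$

## 3. A cheap fractional solution

The idea is to keep each edge of $H$ with probability about $1/k$. With constant probability this deletes all of $F$, and then every surviving path avoids $F$. So it suffices to remember one shortest surviving path to each vertex. We also sample vertices, which saves a factor of $k$ in the cost.

**Lemma 2.** *If $H$ is $D$-shallow, then some $y$ satisfying (1) and (2) has $c\cdot y\le 500\,k^{D-2}c(H)$.*

*Proof.* Put
$$m=\min\{k,D^2\},\qquad \alpha=\frac mk,\qquad \beta=\frac2{m+1},\qquad \delta=\mathrm e^{-4}(\alpha\beta)^{D-1}.$$
Keep $r$. Independently, keep every other vertex with probability $\alpha$ and every edge of $H$ with probability $\beta$. Let $H'$ consist of the kept vertices and the kept edges between them.

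Take a breadth-first search tree of $H'$ from $r$, and let $q_u$ be its path to $u$. Define the random subtree
$$S=\{r\}\cup\{q_u+uv:\ \operatorname{dist}_{H'}(r,u)<D,\ uv\in E(H)\}.$$
The last edge $uv$ need not lie in $H'$.

*Claim: $S$ meets each group $\Gamma(t,F)$ with probability at least $\delta$.*

One of the $k$ short edge-disjoint $r$–$t$ paths of $H$ avoids $F$. Write it as $P+ut$. If $H'$ contains $P$ and no edge of $F$, then $q_u+ut\in S\cap\Gamma(t,F)$.

The event $P\subseteq H'$ has probability at least $(\alpha\beta)^{D-1}$. Condition on it. At most $\min\{k-1,D(D-1)\}\le m-1$ edges of $F$ have both ends on $P$, and each of them lies in $H'$ with probability at most $\beta$. Every other edge of $F$ has an end outside $P$, so it lies in $H'$ with probability at most $\alpha\beta\le2/(k+1)$. By Harris's inequality for the remaining coins, $H'$ avoids $F$ with probability at least
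$$\Big(1-\frac2{m+1}\Big)^{m-1}\Big(1-\frac2{k+1}\Big)^{k-1}\ge\mathrm e^{-2}\cdot\mathrm e^{-2},$$
where $0^0=1$. This proves the claim.

Now set
$$y_p=\min\{1,\ \Pr[p\in S]/\delta\}.$$
Since $S$ is a subtree, (1) holds. If $S$ meets a group, it meets each blocker $C$ of that group. Hence $\sum_{p\in C}\Pr[p\in S]\ge\delta$, which gives (2).

To bound the cost, fix an edge $uv$ of $H$. At most one walk of $S$ ends in $uv$, and there is none unless $u$ is kept. So for $u\ne r$, the walks ending in $uv$ have total $y$-value at most $\alpha/\delta$. For $u=r$, only the one-edge walk can occur, and its $y$-value is at most 1. Therefore
$$c\cdot y\le\max\{1,\alpha/\delta\}\,c(H).\tag{3}$$
Finally,
$$\frac\alpha\delta=\mathrm e^4k^{D-2}\cdot m\Big(\frac{m+1}{2m}\Big)^{D-1}\le 9\mathrm e^4k^{D-2}\le500\,k^{D-2},$$
because the factor after the dot is 1 if $m=1$, and at most $D^2(3/4)^{D-1}\le9$ otherwise. Also $k^{D-2}\ge1$, since $D=1$ forces $k=1$ in a simple graph. ∎

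## 4. Rounding

Given $y$ satisfying (1), grow a random subtree $R$ as in [6]. Start with the root. Whenever $p$ is included, include each child $q$ independently with probability $y_q/y_p$. Then $\Pr[p\in R]=y_p$ for all $p$.

**Lemma 3.** *Given a group $\Gamma$, a blocker $C$ minimizing $y(C)$ can be found in time polynomial in $|\mathcal W|$ and the encoding length of $y$. For this blocker,*
$$\Pr[R\cap\Gamma\neq\emptyset]\ge \frac{y(C)}{D+1}.$$

*Proof.* Let $\mathcal W_p$ be the set of walks with prefix $p$. Let $\varphi(p)$ be the least $y$-value of a subset of $\mathcal W_p$ that contains a prefix of every walk in $\Gamma\cap\mathcal W_p$. Such a set either contains $p$ or splits among the children of $p$. Thus
$$\varphi(p)=\begin{cases}y_p&\text{if }p\in\Gamma,\\ \min\big\{y_p,\ \sum_{q:\,q^-=p}\varphi(q)\big\}&\text{otherwise.}\end{cases}$$
This recursion finds a minimum blocker, whose value is $\varphi(r)$.

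Let $h(p)$ be the probability that $R$ meets $\Gamma\cap\mathcal W_p$. We show by induction on $d$ that $h(p)\ge\varphi(p)/(d+1)$ whenever $p$ has $D-d$ edges. This is clear if $p\in\Gamma$ or $\varphi(p)=0$.

Otherwise $d\ge1$ and $y_p>0$. Given $p\in R$, the events that $R$ meets $\Gamma\cap\mathcal W_q$, for the children $q$ of $p$, are independent and have probabilities $h(q)/y_p$. By induction, these probabilities sum to at least $s=\varphi(p)/(d\,y_p)$. Since $s\le1/d$,
$$h(p)\ge y_p(1-\mathrm e^{-s})\ge\frac{y_ps}{1+s}\ge\frac{y_ps}{1+1/d}=\frac{\varphi(p)}{d+1}.$$
Taking $p=r$ finishes the proof. ∎

## 5. Proof of Theorem 1

There are too many groups to list when $k$ is large, so we let the rounding find the ones we need.

Put $L=\lceil(D+1)\ln(4M)\rceil=O(Dk\log n)$, and note that feasibility forces $k<n$. For a budget $B$, let $K_B$ be the polytope defined by (1), (2) and $c\cdot y\le B$.

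**Round-or-cut$(y)$.** If $y$ violates (1) or the budget, return the violated inequality. Otherwise repeat the following trial.

1. Draw $L$ independent copies of $R$, and let $A\subseteq G$ be the union of all their walks.
2. If $A$ is feasible and $c(A)\le2LB$, output $A$ and stop the whole algorithm.
3. If $A$ is infeasible, use maximum flow to find $t\in T$ and $F$ with $|F|<k$ such that $A-F$ has no $r$–$t$ path. Compute a minimum blocker $C$ of $\Gamma(t,F)$. If $y(C)<1$, return this violated inequality.

*Each trial ends the procedure with probability at least $1/4$.* Call a group *satisfied* if all its blockers have $y(C)\ge1$. By Lemma 3, the probability that some satisfied group is missed by all $L$ copies is at most $M\mathrm e^{-L/(D+1)}\le1/4$. Since $\mathbb E[c(A)]\le LB$, the probability that $c(A)>2LB$ is at most $1/2$.

Suppose neither event occurs. If $A$ is feasible, step 2 outputs it. If not, the group found in step 3 is missed by every copy. That group is therefore not satisfied, and step 3 returns an inequality.

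*The algorithm.* Scale the costs to integers. For $B=0,1,2,4,\dots$, run the ellipsoid method on $K_B$, answering its queries with Round-or-cut. Until a subgraph is output, every answer is a defining inequality of $K_B$ violated by the query, so it is a correct oracle answer. If the method reports that $K_B$ is empty, move to the next budget. If it returns a point of $K_B$, call Round-or-cut on that point. No inequality is violated there, so this call outputs a subgraph.

The algorithm thus stops no later than the first budget with $K_B\ne\emptyset$. By Lemma 2, that budget is at most $1000\,k^{D-2}c(H)$. The output is feasible and costs at most
$$2LB=O(Dk^{D-1}\log n)\,c(H).$$
The number of budgets, the number of oracle calls and the expected time per trial are polynomial in $n^D$ and the input length. Each call makes at most four trials in expectation. ∎

## 6. Consequences

**Corollary 4.** *The output of the same algorithm costs at most*
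$$O(Dk\log n)\cdot\min\big\{D^{k-1},\ \mathrm e^D(1+k/D)^{D-1}\big\}\cdot c(H).$$

*Proof.* The parameters $\alpha$ and $\beta$ occur only in the analysis. In Lemma 2, take $\alpha=1$. The edges of $H'$ are then independent, so the claim and (3) hold with $\delta=\beta^{D-1}(1-\beta)^{k-1}$. Choosing $\beta=1-1/D$ gives $1/\delta\le\mathrm eD^{k-1}$. Choosing $\beta=D/(D+k)$ gives $1/\delta\le\mathrm e^D(1+k/D)^{D-1}$. In either case, the final budget in Section 5 is at most $2c(H)/\delta$. ∎

These two sampling rates are the ones used for replacement path coverings [10, 1].

The other two guarantees of [11] also follow.

* For $k=1$ we have $M=|T|$, so the ratio is $O(D\log(|T|+1))$.
* Suppose every ordered pair of terminals must be $k$-edge-connected, and an optimum achieves this with paths of at most $D$ edges. Choose one terminal as the root, and apply Theorem 1 to $G$ and to its reverse. The optimum is $D$-shallow for both instances. In the union of the two outputs, after any $k-1$ deletions, each terminal still reaches the root and is reached from it. This gives an $O(Dk^{D-1}\log n)$-approximation.

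## Appendix: an explicit LP when $H$ is minimal

This appendix is not used above. It shows that under the minimality assumption of [11], one can avoid both the separation oracle and the uncrossing. Let $D\ge2$, and suppose $H$ is $D$-shallow and no edge can be deleted from it without losing feasibility.

Keep (1), and replace (2) by the following constraints. For each $t\in T$, put nonnegative weights of total $k$ on the walks in $\mathcal W$ ending at $t$, so that

* the walks containing any given edge have weight at most 1;
* the walks with any given prefix $q\ne r$ have weight at most $y_q$.

This LP has size $n^{O(D)}$. It is essentially the LP of [11] without its edge variables and aggregation constraints. Each group has weight at least $k-(k-1)=1$, so (2) holds. Hence one trial of Section 5 on an optimal $y$, with $B=c\cdot y$, outputs a solution with probability at least $1/4$. It remains to show that the LP value is at most $k^{D-2}c(H)$.

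*All indegrees in $H$ are at most $k$.* No edge enters $r$, by minimality. For $v\ne r$, fix a maximum family $Q_1,\dots,Q_\lambda$ of edge-disjoint $r$–$v$ paths in $H$, and let $e$ be an edge of $H$ entering $v$. By minimality and Menger's theorem, $e$ is one of exactly $k$ edges of $H$ entering some set $U$ that contains a terminal $t$ but not $r$. Thus $\lambda\le k$.

Truncate $k$ edge-disjoint $r$–$t$ paths where they enter $U$. This gives, for each edge $g$ entering $U$, a path $P_g$ that ends in $g$ and otherwise stays outside $U$. Suppose no $Q_i$ uses $e$. In each $Q_i$, replace the part up to and including its last edge $g$ entering $U$ by $P_g$. Together with $P_e$, this gives $\lambda+1$ edge-disjoint $r$–$v$ paths, a contradiction. So every edge entering $v$ is the last edge of some $Q_i$, and there are at most $k$ of them.

Since $H$ is simple, induction on $j\ge1$ now shows that at most $k^{j-1}$ rooted walks of $H$ with at most $j$ edges end at any given vertex. So at most $k^{D-2}$ walks of $\mathcal W$ lie in $H$ and end in any given edge. Let $y$ be the indicator of the walks lying in $H$, and give weight 1 to each terminal's $k$ short edge-disjoint paths. This LP solution costs at most $k^{D-2}c(H)$.
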